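\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\wi}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\SK}{\operatorname{SK}_1}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
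\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{\mathsf{gr}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Unitary $\SK$ beyond the bicyclic case]
{Unitary $\SK$ of inertially split division algebras:\\ beyond the bicyclic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $D$ be a division algebra of finite degree, and let $\tau$ be a unitary
involution on $D$, that is, one which acts nontrivially on the center. Two
reduced Whitehead groups are attached to these data:
$$
\SK(D)=\ker(\Nrd_D)\big/[D^*,D^*],\qquad
\SK(D,\tau)=\Sigma'_\tau(D)\big/\Sigma_\tau(D).
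$$
Here $\Sigma'_\tau(D)$ consists of the units whose reduced norm is fixed by $\tau$,
and $\Sigma_\tau(D)$ is generated by the symmetric units.

In this paper we compute $\SK(D,\tau)$ for inertially split division algebras over a
Henselian field whose residue field is a global field, with no restriction on the
relative value group or on the residue algebra. For arbitrary residue fields we find
the largest possible contribution of the value group to $\SK(D,\tau)$.

Suppose that $D$ is tame and that its center is unramified over the fixed field of
$\tau$, which is Henselian. Let $K/F$ be the quadratic extension of residue fields,
and let $M$ be the center of the residue algebra of $D$. Then $H=\Gal(M/K)$ is
abelian, and $G=\Gal(M/F)$ is the generalized dihedral group on $H$. Following
Platonov's work \cite{P} on $\SK(D)$, Yanchevski\u\i\ \cite{Y1} expressed
$\SK(D,\tau)$ by relative Brauer groups for certain products of two cyclic algebras.
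With $F$ a global field, he obtained in this way every finite abelian group
\cite{Y2}. Hazrat and Wadsworth \cite{HW2} reduced the general problem to graded
division algebras. The work closest to ours is Wadsworth's paper \cite{W}. Its main
theorem \cite[Th.~7.3]{W} says that for $D$ semiramified
\begin{equation}\label{W1}
\SK(D,\tau)\cong U/\lan\im g\ran,\qquad
U=\{m\in M^*\mid N_{M/K}(m)\in F\}\Big/\prod_{s\in G\setminus H}M^{*s},
\end{equation}
where $g\colon H\times H\to U$ is a cocycle determined by the inertial part $I$ of
$D$, and that \emph{if $H$ is bicyclic} then
\begin{equation}\label{W2}
\SK(D,\tau)\cong \Br(M/K;F)\big/\big[\Dec(M/K;F)\cdot\lan[\,\overline I\,]\ran\big].
\end{equation}
In this formula $\Br(M/K;F)$ is the group of classes split by $M$ which have trivial
corestriction to $F$, and $\Dec(M/K;F)$ is generated by the $\Br(L/K;F)$ with
$L\subseteq M$ cyclic over $K$. When $H$ has rank (least number of generators) greater
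than $2$, the group $U$ is not evaluated in \cite{W}, and the bound given there for
$|\lan\im g\ran|$ is $\exp(H)^{|H|^2}$. The later work known to us concerns passage to
quotient division rings \cite{WY}, the anisotropic variant of the group \cite{Y3},
and vanishing over fields of small dimension (e.g., \cite{HT}, \cite{Pei}).

Our results are stated in terms of two finite groups $Q_2(G)$ and $Q_3(G)$, defined in
\eqref{Qdef}. If $r$ is the dimension of $H/H^2$, then
\begin{equation}\label{Qtype}
Q_p(G)\ \cong\ \Lambda^pH\ \oplus\ (\zz/2)^{\binom r{p+1}+\binom r{p+2}+\dots+\binom rr}.
\end{equation}
The principal result is Th.~\ref{main}. For $F$ a global field and $D$ any inertially
split algebra, it gives an exact sequence
\begin{equation}\label{intromain}
Q_2(G)\oplus\bigoplus_vQ_3(G_v)\ \lra\ Q_3(G)\oplus\!\!\bigoplus_{v\text{ split in }K}\!\!Q_2(G_v)
\ \lra\ \SK(D,\tau)\ \lra\ 0 .
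\end{equation}
Here $v$ runs over the places of $F$, and $G_v$ is a generalized dihedral group on the
decomposition group $H_v\subseteq H$. The first map is given explicitly by these
subgroups and the local invariants of one Brauer class. If $M/K$ is tamely ramified,
the result takes the form
\begin{equation}\label{introtame}
\SK(D,\tau)\ \cong\ \Lambda^3H\ \oplus\ (\zz/2)^{\binom r4+\dots+\binom rr}\ \oplus\
\coker\Big(\Lambda^2H\to\bigoplus_{v\text{ split}}\Lambda^2H_v\Big).
\end{equation}
Only the last summand occurs in the bicyclic case. We deduce that \eqref{W2} fails
for \emph{every} $H$ of rank at least $3$ (Cor.~\ref{fails}).

The $2$-torsion in \eqref{introtame} can be invisible in the nonunitary group.
Wadsworth showed in \cite[\S8]{W}, using indecomposable algebras of degree $8$ and
exponent $2$, that the natural map $\SK(D,\tau)\to\SK(D)$ need not be injective. In
Ex.~\ref{quat} we give, for each $r$, a product of $r$ quaternion algebras over
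$\qq(\sqrt5)(x_1,\dots,x_r)$ with
$$
\SK(D)=1\qquad\text{and}\qquad \SK(D,\tau)\cong(\zz/2)^{2^r-1-r(r+1)/2}.
$$
Moreover, the groups which occur as $\SK(D,\tau)$ with $\SK(D)=1$ are exactly the
elementary abelian $2$-groups, finite or infinite (Th.~\ref{exp2}).

Over an arbitrary residue field we sharpen and extend \eqref{W1}. For every tame $D$,
semiramified or not, the cocycle $g$ comes from a homomorphism defined on a group $Q_2$
(Th.~\ref{general}). In the semiramified case this homomorphism depends additively on
$[\,\overline I\,]$, and its image is that of a cup product (Th.~\ref{insplit}). For each $H$
it can be injective (Th.~\ref{sharp}). So the optimal bound is
$$
|\lan\im g\ran|\ \le\ |\Lambda^2H|\cdot2^{\,2^r-1-r(r+1)/2}.
$$
For algebras which are not inertially split we do not obtain a closed formula; see
Remark~\ref{rest}.

The model for our approach is the nonunitary theory. There the counterpart of $U$ is
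$\wh H\inv(H,M^*)$ (\cite{E}, \cite{HW1}). This is a group of $R$-equivalence classes on
a torus \cite{CS}, and class field theory describes it by the homology of $H$. In the
unitary case, ordinary homology has to be replaced by Bredon homology relative to the
involutions in $G\setminus H$. We calculate this homology in \S\ref{homology}.

\section{Generalized dihedral groups and graded division algebras}\label{graded}

Let $H$ be a finite abelian group, and let $G=H\rtimes\lan\theta\ran$, where $\theta$ has
order $2$ and inverts $H$. We call the elements of $S=G\setminus H$ \emph{reflections}.
Let $\Omega$ be the $\ff$-vector space with base the conjugacy classes $[s]$ of
reflections. The group $V=H/H^2$ permutes these classes simply transitively. Put
$\Omega_p=\mathfrak a^p\Omega$, where $\mathfrak a$ is the augmentation ideal of $\ff[V]$.

Write $H=\lan e_1\ran\times\dots\times\lan e_k\ran$, with $e_i$ of order $m_i$. For
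$I\subseteq\{1,\dots,k\}$ put $y_I=\prod_{i\in I}(1+e_i)\,[\theta]$. This is nonzero exactly
when $m_i$ is even for all $i\in I$, and the nonzero $y_I$ with $|I|\ge p$ form a base of
$\Omega_p$. Hence $a_1\wedge\dots\wedge a_p\mapsto\prod(1+a_i)[s]$ is an isomorphism
$\Lambda^pV\to\Omega_p/\Omega_{p+1}$, independent of $s\in S$. Define
\begin{equation}\label{Qdef}
Q_p(G)=\{(\omega,f)\in\Lambda^pH\times\Omega_p\mid \omega\text{ and }f
\text{ have the same image in }\Lambda^pV\}.
\end{equation}
This group is the direct sum of the cyclic groups generated by
\begin{equation}\label{qI}
q_I=\Big(\bigwedge_{i\in I}e_i,\ y_I\Big)\ \ (|I|=p),\qquad q_I=(0,y_I)\ \ (|I|>p).
\end{equation}
With $m_I=\gcd(m_i\mid i\in I)$, their orders are $m_I$ and $\gcd(2,m_I)$ respectively.
This proves \eqref{Qtype}.

We will use three kinds of maps. The first is
$$
\kappa\colon Q_3(G)\to Q_2(G),\qquad \kappa(\omega,f)=(0,f).
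$$
Next, let $G'$ be a subgroup of $G$ containing a reflection, and put $H'=G'\cap H$. The
inclusion induces $\iota\colon Q_p(G')\to Q_p(G)$. Finally there is
\begin{equation}\label{resdef}
\res\colon Q_2(G)\to Q_2(G'),\qquad
\res(\omega,f)=\big(\tr_{H'}\omega,\ |H[2]:H'[2]|\,f'\big).
\end{equation}
Here $H[2]$ is the $2$-torsion subgroup, $\tr_{H'}$ is the transfer from
$\Lambda^2H=H_2(H,\zz)$ to $\Lambda^2H'$, and $f\mapsto f'$ sends $[s]$ to the sum of the
$G'$-classes contained in it. We will see in Prop.~\ref{bredon} that $\res$ does take
values in $Q_2(G')$.

Let $\wh G$ be the group with generators $t_s$ $(s\in S)$ and relations $t_s^2=1$,
$t_st_{s'}t_s=t_{ss's}$. For $a\in H$ put $\wh a=t_{a\theta}t_\theta$. Such presentations have
been studied for $H$ free abelian \cite{AS}, and for $|H|$ odd the next lemma is
closely related to \cite{NP}. We claim no originality for it, but we prove it in the form
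we need.

\begin{lemma}\label{conj}
The kernel $Z$ of $\wh G\to G$ is central. There is an isomorphism $Z\to Q_2(G)$ sending
$\wh a\,\wh b\,(\wh{ab})\inv$ to $q(a,b)=\big(a\wedge b,\,(1+a)(1+b)[\theta]\big)$.
\end{lemma}

\begin{proof}
An element of $\wh G$ permutes the $t_s$ by conjugation as its image in $G$ permutes $S$.
So $Z$ is central. The $\wh a$ generate the inverse image $\wh H$ of $H$, and therefore the
elements $\wh a\,\wh b\,(\wh{ab})\inv$ generate $Z$. The relations give
\begin{equation}\label{hatrel}
t_\theta\,\wh a\,t_\theta=\wh a\inv,\qquad \wh a\,\wh b\,\wh a=\wh{a^2b},\qquad \wh 1=1.
\end{equation}
The abelianization of $\wh G$ is the map $\varphi\colon\wh G\to\Omega$, $t_s\mapsto[s]$. Give
$H\times\Lambda^2H$ the group law $(a,\omega)(b,\omega')=(ab,\omega+\omega'+a\wedge b)$, and let
$\theta$ act by $(a,\omega)\mapsto(a\inv,\omega)$. The elements $(a,0)\theta$ of the semidirect
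product satisfy the relations of the $t_{a\theta}$. This yields a homomorphism
$\psi\colon Z\to\Lambda^2H$, and $(\psi,\varphi)$ sends $\wh a\,\wh b\,(\wh{ab})\inv$ to $q(a,b)$.
The second components of the $q(a,b)$ span $\Omega_2$, and the elements $2q(a,b)$ generate the
kernel $2\Lambda^2H$ of $Q_2(G)\to\Omega_2$. So $(\psi,\varphi)$ maps $Z$ onto $Q_2(G)$.

For injectivity, let $Z'=[\wh H,\wh H]\subseteq Z$. Modulo $Z'$, the element $t_\theta$ inverts
$\wh H$. Hence $Z/Z'$ is killed by $2$, and the commutator subgroup of $\wh G/Z'$ consists of
the squares $(z\wh a)^2=\wh{a^2}$, with $z\in Z$ and $a\in H$. Such a square lies in $Z/Z'$
only if it is trivial. Thus $\ker(\varphi|_Z)=Z'$. Commutators give a surjection
$\Lambda^2H\to Z'$ whose composite with $\psi$ is multiplication by $2$. The $2$-torsion of
$\Lambda^2H$ is generated by the $a\wedge b$ with $a^2=1$, and for these $\wh a$ commutes with
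$\wh b$ by \eqref{hatrel}. So $\psi$ is injective on $Z'$.
\end{proof}

We follow \cite[\S2]{W} for the terminology of graded algebras. Throughout, $\sE$ is a
graded division algebra of finite rank over its center $\sT$, with torsion-free abelian
grade group $\Gamma_\sE$. It has a unitary graded involution $\tau$, and $\sT$ is inertial
over $\sR=\sT^\tau$. (If $\sT/\sR$ is not inertial then $\SK(\sE,\tau)=1$, by
\cite[Th.~4.5]{HW2}.) Put
$$
F=\sR_0,\qquad K=\sT_0,\qquad M=Z(\sE_0),\qquad \theta=\tau|_M.
$$
By \cite[Lemma~4.6]{HW2}, there are symmetric units of every degree in $\Gamma_\sE$, and
$G=\Gal(M/F)$ is generalized dihedral on $H=\Gal(M/K)$. For $a\in\sE_0$ one has
\begin{equation}\label{nrd}
\Nrd_\sE(a)=N_{M/K}(\Nrd_{\sE_0}(a))^\partial,
\end{equation}
where $\partial^2$ is the order of the kernel of the surjection $\Gamma_\sE/\Gamma_\sT\to H$ given
by conjugation. The algebra $\sE$ is \emph{inertially split} if and only if $\partial=1$
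\cite[Remarks~2.1, Lemma~2.2]{HW2}. It is semiramified if, in addition, $\sE_0=M$.

Graded results give ungraded ones in two ways. For $D$ tame over a Henselian field as in
the introduction, $\SK$ and unitary $\SK$ are the same for $D$ as for $\gr(D)$
(\cite[Th.~4.8]{HW1}, \cite[Th.~3.5]{HW2}). They are also the same for $\sE$ as for its
quotient division ring $q(\sE)$ (\cite[Th.~5.7]{HW1}, \cite[Th.~1.1]{WY}).

Let $G_\sE$ be the generalized dihedral group on $\Gamma_\sE/\Gamma_\sT$, written
multiplicatively. Let $\Pi_\sE\subseteq\sE_0^*$ be generated by the quotients $xy\inv$ of
symmetric units of equal degree. Since $\sR^*\cap\sE_0^*=F^*\subseteq\Pi_\sE$, we may identify
$\sE_0^*\sR^*/\Pi_\sE\sR^*$ with $\sE_0^*/\Pi_\sE$. For $a\in\Gamma_\sE/\Gamma_\sT$ choose a symmetric
unit $x_a$ whose degree lies in $a$. The next theorem refines \cite[Th.~4.7]{HW2} and
\cite[Prop.~7.2]{W}.

\begin{theorem}\label{general}
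For every $\sE$ there is an exact sequence
$$
Q_2(G_\sE)\ \xrightarrow{\ g_\sE\ }\ \big(\Sigma'_\tau(\sE)\cap\sE_0^*\big)/\Pi_\sE\ \lra\ \SK(\sE,\tau)\ \lra\ 1,
$$
where $g_\sE(q(a,b))$ is the class of $x_ax_bx_{ab}\inv$.
\end{theorem}

\begin{proof}
Form $\cG_\sE=\sE^*\rtimes\lan\theta\ran$, with $\theta x\theta=\tau(x)\inv$. Its involutions outside
$\sE^*$ are the $x\theta$ with $x$ symmetric. The group $\Pi_\sE$ is generated by the products of
two such involutions having the same image in $\Gamma_\sE\rtimes\lan\theta\ran$, so it is normal.
The quotient $\cG_\sE/\Pi_\sE\sR^*$ is an extension of $G_\sE$ by $\sE_0^*/\Pi_\sE$, in which all
the involutions of $\cG_\sE$ lying over a given reflection have the same image. These images
therefore satisfy the relations of $\wh G_\sE$. We get a homomorphism
$\wh G_\sE\to\cG_\sE/\Pi_\sE\sR^*$ over $G_\sE$, with $\wh a\mapsto x_a$. Let $g_\sE$ be its restriction
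to $Z=Q_2(G_\sE)$. The $x_a$ generate $\Sigma_\tau(\sE)$ modulo $\Pi_\sE\sR^*$, so
$\im g_\sE=(\Sigma_\tau(\sE)\cap\sE_0^*)/\Pi_\sE$. Since $\sE^*=\sE_0^*\,\Sigma_\tau(\sE)$, the sequence is
exact.
\end{proof}

\section{Twisted coefficients and the relation module}\label{twisted}

Let $\wi\zz$ be $\zz$ with $H$ acting trivially and the reflections acting by $-1$. For a
$G$-module $B$, write $\wi B=B\otimes\wi\zz$ and
$$
\Pi(B)=\sum_{s\in S}\{b\in B\mid sb=-b\},\qquad U(B)=\ker(N_G\colon B\to B)\big/\Pi(B).
$$
Thus $U(\wi{M^*})$ is the group $U$ of \eqref{W1}. Call $B$ \emph{admissible} if
$\wh H^0(\lan s\ran,B)=0$ for all $s\in S$, or equivalently if every $H^1(\lan s\ran,\wi B)$ is zero.
The modules $\wi\zz$ and $\wi{M^*}$ are admissible, the latter by Hilbert 90.

Let $W$ be the free product of groups $\lan w_s\ran$ of order $2$, for $s\in S$. Let $N$ be the
kernel of $W\to G$, and put $Y=N/[N,N]$. The augmentation ideal of $\zz[W]$ is
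$\bigoplus_s\zz[W](w_s-1)$. Taking $N$-coinvariants gives the exact sequence of $G$-lattices
\begin{equation}\label{rel}
0\lra Y\lra P\lra I_G\lra0,\qquad P=\bigoplus_{s\in S}\zz[G](s-1),
\end{equation}
where $I_G$ is the augmentation ideal of $\zz[G]$. Let $u\in H^2(G,Y)$ be the class of the
extension $W/[N,N]$. It is the image of $1$ under the connecting maps
$\wh H^0(G,\zz)\to H^1(G,I_G)\to H^2(G,Y)$. Indeed, if $w_g\in W$ lifts $g$, then the cocycle
$g-1$ lifts to the cochain $w_g-1$, whose coboundary $w_gw_{g'}-w_{gg'}$ represents
$w_gw_{g'}w_{gg'}\inv\in Y$.

\begin{lemma}\label{Ylemma}
\textup{(i)} $Y^G=0$, and $H^1(G',\wi Y)=0$ for every subgroup $G'$ of $G$. In particular $Y$ is
admissible.

\textup{(ii)} For admissible $B$ we have $H^1(G,P\otimes B)=0$, and there is a natural isomorphism
$U(B)\cong H^1(G,Y\otimes B)$.
\end{lemma}

\begin{proof}
(i) We have $Y^G\subseteq P^G=0$. Twisting \eqref{rel} gives $0\to\wi Y\to\wi P\to J\to0$. Here
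$\wi P=\bigoplus\zz[G](1+s)$ is a permutation module, and $J$ is the kernel of the sign map
$\zz[G]\to\wi\zz$. We must show that $\wi P^{G'}\to J^{G'}$ is onto. If $G'\subseteq H$, then
$J^{G'}=N_{G'}J$, and this is clear. If $G'$ contains a reflection $s$, then $\zz[G]^{G'}$ is
spanned by the elements $N_{G'}g=N_{G'\cap H}\,g\,(1+g\inv sg)$. Each is an invariant element of
one of the summands of $\wi P$.

(ii) The first assertion follows from Shapiro's lemma. Identify $B$ with $(\zz[G]\otimes B)^G$ by
$b\mapsto\sum g\otimes gb$. Then $(I_G\otimes B)^G=\ker N_G$ and
$(\zz[G](s-1)\otimes B)^G=\{b\mid sb=-b\}$. Now tensor \eqref{rel} with $B$ and take cohomology.
\end{proof}

\begin{remark}
By (i), $0\to\wi Y\to\wi P\to J\to0$ is the sequence of cocharacter lattices of a flasque
resolution of the $F$-torus $\{m\in R_{M/F}\mathbb G_m\mid N_{M/K}(m)\in\mathbb G_m\}$. So, by
\cite[Th.~2]{CS}, $U(\wi{M^*})$ is the group of $R$-equivalence classes of this torus.
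\end{remark}

Let $B$ be admissible, and let $\cG$ be an extension of $G$ by $B$, with class $c\in H^2(G,B)$.
Since $H^2(\lan s\ran,B)=0$, each reflection lifts to an involution of $\cG$. Two such lifts differ
by an element of $\Pi(B)$. As in Th.~\ref{general}, we get a homomorphism $\wh G\to\cG/\Pi(B)$. Let
$\gamma_c\colon Q_2(G)\to B/\Pi(B)$ be its restriction to $Z$.

\begin{proposition}\label{gamma}
The map $\gamma_c$ takes values in $U(B)$, is natural in $B$, and is additive in $c$. Its image is
the image of
$$
\cup\,c\colon\ \wh H\inv(G,Y)\lra H^1(G,Y\otimes B)=U(B).
$$
Moreover, $\gamma_u$ maps $Q_2(G)$ onto $U(Y)$.
\end{proposition}

\begin{proof}
Naturality is clear. Applied to the two projections and the sum map $B\oplus B\to B$, it gives
additivity. A choice of involutions lifting the reflections defines $W\to\cG$, and hence a $G$-map
$f\colon Y\to B$ with $f_*u=c$. Since $W$ maps onto $\wh G$, the image of $\gamma_c$ is that of
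$f(Y)$. As $N_GY\subseteq Y^G=0$, this is the image of $U(f)\colon U(Y)\to U(B)$. For $c=u$ we may
take $f$ to be the identity.

It remains to see that $\cup\,u\colon\wh H\inv(G,Y)\to H^1(G,Y\otimes Y)$ is onto. Up to sign it is the
composite of the connecting maps
$$
\wh H\inv(G,Y)\xrightarrow{\ \sim\ }\wh H^0(G,Y\otimes I_G)\lra H^1(G,Y\otimes Y).
$$
The second one is onto because $H^1(G,Y\otimes P)=0$, by Lemma~\ref{Ylemma}.
\end{proof}

\section{Inertially split algebras}\label{split}

In this section $\sE$ is inertially split, so that $G_\sE=G$. Let $d=\deg\sE_0$. Write
$M=L_1\otimes_K\dots\otimes_KL_k$, where $\Gal(L_i/K)$ is generated by $e_i$.

If $B$ is a $G$-module with $H^1(G,B)=0$, then by the exact sequence \cite[(5.2)]{W} restriction
gives an isomorphism
\begin{equation}\label{rescor}
H^2(G,\wi B)\ \cong\ \ker\big(\operatorname{cor}\colon H^2(H,B)\to H^2(G,B)\big).
\end{equation}
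This applies to $M^*$. We write $c_A\in H^2(G,\wi{M^*})$ for the class corresponding to
$[A]\in\Br(M/K;F)$, and $\gamma_A$ for $\gamma_{c_A}$. It applies also to $(M\sT)^*=M^*\sR^*$, since
$(M\sT)^*/M^*=\Gamma_\sT$ is a torsion-free trivial module. For the same reason $\wi{(M\sT)^*}$ is
admissible. Its quotient by $\Pi(\wi{(M\sT)^*})=\Pi(\wi{M^*})\sR^*$ is $M^*/\Pi(\wi{M^*})$.

The kernel of $\cG_\sE\to G$ is $\sC^*$, where $\sC=\sE_0\sT$. The reduced norm
$\Nrd_\sC\colon\sC^*\to\wi{(M\sT)^*}$ is $\cG_\sE$-equivariant. Pushing $\cG_\sE$ out along it gives a class
$c_\sE\in H^2(G,\wi{(M\sT)^*})$.

\begin{lemma}\label{inertial}
There are $[A]\in\Br(M/K;F)$ and $b_1,\dots,b_k\in\sR^*$ such that
\begin{equation}\label{dE}
d\,[\sE]=[A\otimes_K\sT]+\sum_i\,[(L_i\sT/\sT,e_i,b_i)]
\end{equation}
in the graded Brauer group of $\sT$. For any such $A$ we have $\gamma_{c_\sE}=\gamma_A$.
\end{lemma}

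\begin{proof}
We first show that $c_\sE$ restricts to $d[\sE]$ in $H^2(H,(M\sT)^*)$. The graded Brauer group
embeds in $\Br(q(\sT))$ \cite[p.~90]{HwW}, so we may work over $q(\sT)$. Fix a separable closure of
$q(\sT)$ containing $q(M\sT)$. Over it, $q(\sE)$ becomes the endomorphism algebra of a vector space
$\mathcal V$. This is a direct sum of $d$-dimensional subspaces $\mathcal V_h$, $h\in H$, where
$m\in q(M\sT)$ acts on $\mathcal V_h$ by the scalar $h(m)$. For $\sigma$ in the absolute Galois group
choose, in a locally constant way, a $\sigma$-semilinear bijection $f_\sigma$ of $\mathcal V$ commuting
with $q(\sE)$. Then $f_\sigma f_\rho=a(\sigma,\rho)f_{\sigma\rho}$, where the scalar cocycle $a$ represents
$-[q(\sE)]$. Write $x_\sigma$ for $x_h$, where $h$ is the image of $\sigma$ in $H$. The maps
$f'_\sigma=x_\sigma f_\sigma$ preserve $\mathcal V_1$, and
$$
f'_\sigma f'_\rho=a(\sigma,\rho)\,(x_\sigma x_\rho x_{\sigma\rho}\inv)\,f'_{\sigma\rho}.
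$$
Taking determinants on $\mathcal V_1$ shows that $a(\sigma,\rho)^d\Nrd_\sC(x_\sigma x_\rho x_{\sigma\rho}\inv)$ is a
coboundary, as required.

Next, the class of $(L_i\sT/\sT,e_i,b_i)$ is the image, under $1\mapsto b_i$, of the class of an abelian
extension $H_i$ of $H$ by $\zz$. The group $H_i\rtimes\{\pm1\}$ is an extension of $G$ by $\wi\zz$. If
$b_i\in\sR^*$, then $1\mapsto b_i$ is a $G$-map $\wi\zz\to\wi{(M\sT)^*}$. So the cyclic algebra is the
restriction of a class $c_i$ coming from $H^2(G,\wi\zz)$. Since $U(\wi\zz)=0$, we have $\gamma_{c_i}=0$.

Now $H^2(H,\Gamma_\sT)=\bigoplus_i\Gamma_\sT/m_i\Gamma_\sT$ and $\Gamma_\sT=\Gamma_\sR$. We can therefore choose the
$b_i$ so that the restriction of $c_\sE-\sum c_i$ dies in $H^2(H,\Gamma_\sT)$. It then comes from some
$[A]\in H^2(H,M^*)$. The corestriction of $[A]$ dies in $H^2(G,(M\sT)^*)$ by \eqref{rescor}, so it is zero,
as $H^1(G,\Gamma_\sT)=0$. This proves existence. Finally, \eqref{dE} and \eqref{rescor} imply
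$c_\sE=c_A+\sum c_i$, whence $\gamma_{c_\sE}=\gamma_A$.
\end{proof}

We call any $[A]$ as in Lemma~\ref{inertial} an \emph{inertial class} of $\sE$. When $\sE$ is
semiramified, the class $[\mathsf I_0]$ in the decomposition $\sE\sim\mathsf I\otimes\mathsf N$ of
\cite[Prop.~4.5]{W} is an inertial class, by \cite[Prop.~4.4]{W}.

\begin{theorem}\label{insplit}
Let $\sE$ be inertially split, with inertial class $[A]$. Suppose that $\sE$ is semiramified, or that
$F$ is a global field. Then
$$
\SK(\sE,\tau)\ \cong\ U(\wi{M^*})\big/\gamma_A(Q_2(G))\ \cong\
\coker\big(\cup\,c_A\colon\wh H\inv(G,Y)\to H^1(G,Y\otimes\wi{M^*})\big).
$$
In the semiramified case $g_\sE=\gamma_A$.
\end{theorem}

\begin{proof}
By \eqref{nrd}, $\Nrd_{\sE_0}$ induces a map
\begin{equation}\label{nrdmap}
(\Sigma'_\tau(\sE)\cap\sE_0^*)/\Pi_\sE\lra U(\wi{M^*}).
\end{equation}
Its composite with $g_\sE$ is $\gamma_{c_\sE}=\gamma_A$. By Th.~\ref{general} and Prop.~\ref{gamma}, it is
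enough to show that \eqref{nrdmap} is bijective. If $\sE$ is semiramified, it is the identity.

Let $F$ be global, and put $\cN=\Nrd_{\sE_0}(\sE_0^*)$. For a symmetric unit $x$ of $\sE$, let $\tau_x$ be
the involution $a\mapsto x\tau(a)x\inv$ of $\sE_0$. Then $ax$ is symmetric if and only if $\tau_x(a)=a$.
So $\Pi_\sE$ is generated by the groups $\Sigma_{\tau_x}(\sE_0)$. The restriction $s=\tau_x|_M$ runs through
all of $S$. Unitary $\SK$ is trivial over global fields (see \cite[\S8]{G}), so
$\Sigma_{\tau_x}(\sE_0)=\Nrd_{\sE_0}\inv(M^{*s})$. Hence the left side of \eqref{nrdmap} is $U(\wi\cN)$.

By the Hasse--Schilling norm theorem and weak approximation, $M^*/\cN$ is the sum of one copy of
$\zz/2$ for each real place of $M$ where $\sE_0$ ramifies. The group $G$ permutes these places freely,
so $M^*/\cN$ is an induced module. Therefore $\wi\cN$ is admissible, and $U(\wi\cN)\to U(\wi{M^*})$ is
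bijective by Lemma~\ref{Ylemma}(ii).
\end{proof}

For $H=\lan e_1\ran\times\lan e_2\ran$, the group $Q_2(G)$ is generated by $q(e_1,e_2)$. The map
$[A]\mapsto\gamma_A(q(e_1,e_2))$ then induces the isomorphism $\Br(M/K;F)/\Dec(M/K;F)\cong U$ of
\cite[Prop.~6.1]{W}, as is computed in the proof of \cite[Th.~7.3(ii)]{W}. This is how \eqref{W2} fits
into Th.~\ref{insplit}.

\begin{example}\label{build}
Every generalized dihedral extension $M/F$ and every $[A]\in\Br(M/K;F)$ occur. Write $A$ as an abelian
crossed product with parameters $u_{ij},b_i$ as in \cite[Lemma~4.1(iii)]{W}. Let
$\sT=K[x_1^{\pm1},\dots,x_k^{\pm1}]$, graded by $\zz^k$, and let $\sE(M,A)$ be the graded abelian crossed
product for $M\sT/\sT$ with parameters $u_{ij},b_ix_i$. By \cite[Remark~3.3, Lemma~3.4, proof of
Th.~7.3]{W}, it is a semiramified graded division algebra with a unitary involution, with degree $0$
component $M$ and inertial class $[A]$. For $A$ split we take
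$\sE(M)=\bigotimes_i(L_i\sT/\sT,e_i,x_i)$. Then
\begin{equation}\label{DSR}
\SK(\sE(M),\tau)\cong U(\wi{M^*}),\qquad \SK(\sE(M))\cong\wh H\inv(H,M^*)
\end{equation}
by \cite[Th.~7.1, Prop.~3.2]{W}.
\end{example}

\section{Homology relative to the reflections}\label{homology}

Let $\cE$ be a contractible $G$-CW complex on which $H$ acts freely and in which the fixed set $\cE^s$
of each reflection is contractible. This is the classifying space for the family consisting of $1$ and
the groups $\lan s\ran$. It is unique up to equivariant homotopy equivalence \cite[\S1]{L}. For a subgroup
$G'\subseteq G$ and a $G'$-module $B$, put
$$
\cH_i(G',B)=H_i\big((C_*(\cE)\otimes B)_{G'}\big).
$$
For $G'\subseteq H$ this is ordinary homology. Shapiro's lemma holds, so there are corestriction and
transfer maps. A short exact sequence of $G$-modules gives a long exact sequence, provided that it stays
exact on taking $\lan s\ran$-coinvariants for all $s\in S$. One such sequence is
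\begin{equation}\label{signseq}
0\lra\zz\xrightarrow{\ 1+\theta\ }\zz[G/H]\lra\wi\zz\lra0 .
\end{equation}

\begin{proposition}\label{bredon}
We have $\cH_2(G,\wi\zz)=0$, and there are canonical isomorphisms
$$
\cH_2(G,\zz)\cong Q_2(G),\qquad \cH_3(G,\wi\zz)\cong Q_3(G).
$$
Under them, corestriction from a subgroup containing a reflection is $\iota$, and the transfer on $\cH_2$
is $\res$. The long exact sequence of \eqref{signseq} contains
\begin{equation}\label{kappaseq}
H_3(H,\zz)\lra Q_3(G)\xrightarrow{\ \kappa\ }Q_2(G)\lra H_2(H,\zz)\lra0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $C=G/H$, $\zz^+=\zz$ and $\zz^-=\wi\zz$. For a $C$-CW complex $\cB$ put
$h_i^\pm(\cB)=H_i(C_*(\cB)\otimes_C\zz^\pm)$. These are equivariant homology theories, and
$\cH_i(G,\zz^\pm)=h^\pm_i(\cE/H)$. We treat the two isomorphisms together: $h_p$ means $h_2^+$ if $p=2$, and
$h_3^-$ if $p=3$.

\emph{Step 1: spheres.} Let $S^{a,b}$ be the one-point compactification of the sum of $a$ trivial and $b$
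sign representations of $C$. It is the $a$-fold suspension of $S^{0,b}$. The reduced chain complex of
$S^{0,b}$ is the part in degrees $\le b$ of
$$
\cdots\xrightarrow{1-\theta}\zz[C]\xrightarrow{1+\theta}\zz[C]\xrightarrow{1-\theta}\zz[C]\lra\zz .
$$
So the reduced groups of $S^{0,b}$, for $b\ge1$, are as follows. The group $h_p$ is $0$, $\zz$ or $\zz/2$
according as $b<p$, $b=p$ or $b>p$. The groups $h_i^+$ for $i\le1$ and $h_i^-$ for $i\le2$ vanish, except
that $h_1^-(S^{0,1})=\zz$.

\emph{Step 2: generators.} Let $\cE_i$ be the unit sphere in $\mathbb C^\infty$. Let $e_i$ act on it by
$\exp(2\pi\sqrt{-1}/m_i)$, the other $e_j$ trivially, and $\theta$ by conjugation. We may take
$\cE=\prod\cE_i$, so that $\cE/H$ is a product of lens spaces. The usual open cell of dimension $2j$ of a
lens space is a ball in $\mathbb C^j$, and that of dimension $2j+1$ is the product of such a ball and an
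arc. The involution $\theta$ preserves each cell, acting conjugate-linearly on the ball and reversing the
arc. So the successive quotients of skeleta are $S^{j,j}$ and $S^{j,j+1}$.

The product of the $1$-skeleta is a torus $T=(S^{0,1})^k$. Each remaining cell of $\cE/H$ contributes a
sphere $S^{a,b}$ with $1\le a\le b$. By Step~1 these have reduced $h_p$ equal to $0$, so
$h_p(T)\to h_p(\cE/H)$ is onto. The chain complex of $T$ is $(\zz\oplus L)^{\otimes k}$, where
$L=(\zz[C]\to\zz)$ is the reduced complex of $S^{0,1}$. This is the direct sum of the complexes
$L^{\otimes I}$, $I\subseteq\{1,\dots,k\}$, and $L^{\otimes I}$ is a reduced chain complex of $S^{0,|I|}$. Thus
$h_p(T)$ has one generator $z_I$ for each $I$ with $|I|\ge p$, and $2z_I=0$ if $|I|>p$.

If $i\in I$, then $m_iz_I$ dies in $\cE/H$. Indeed, an endomorphism of $L$ is determined up to equivariant
chain homotopy by its degree. So the $m_i$-th power map on the $i$-th circle multiplies $z_I$ by $m_i$. This
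map is the attaching map of the $2$-cell of the $i$-th lens space, where it is therefore equivariantly
homotopic to a constant map. And forgetting the $i$-th coordinate kills $z_I$. It follows that the order of
$z_I$ in $h_p(\cE/H)$ divides the order of the element $q_I$ of \eqref{qI}.

Step~1 also gives $h_2^-(T)=0$ and $h_1^-(T)=\zz^k$. The only cells outside $T$ which can contribute to
$h_2^-$ are the $k$ cells of type $S^{1,1}$. Their boundary map $\zz^k\to h_1^-(T)$ is
$\operatorname{diag}(m_1,\dots,m_k)$, which is injective. Hence $\cH_2(G,\wi\zz)=0$.

\emph{Step 3: two invariants.} Let $\tr\colon h_p(\cB)\to H_p(\cB,\zz)$ be induced by
$x\otimes1\mapsto x\pm\theta x$. By the complex in Step~1, it is an isomorphism for $S^{0,p}$. So, after a
choice of signs, $\tr(z_I)$ is the fundamental class of the subtorus $T^I$ if $|I|=p$. It is $0$ if
$|I|>p$. The Pontryagin product embeds $\Lambda^pH$ in $H_p(H,\zz)$ \cite[V.6.4]{B}, and we see that
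$\tr(z_I)$ maps to the first component of $q_I$.

Let $\cB_0$ be the fixed set of $C$ in $\cB$. The complex $C_*(\cB,\cB_0)$ is free over $\zz[C]$, so
$h_p(\cB,\cB_0)$ is the Borel homology group $H_p^C(\cB,\cB_0;\zz^\pm)$. Since
$H_1(C,\zz^+)=H_2(C,\zz^-)=\zz/2$, we get a natural map
$$
\varphi\colon h_p(\cB)\lra H^C_p(\cB,\cB_0;\zz^\pm)\lra H^C_{p-1}(\cB_0;\zz^\pm)\lra
H^C_{p-1}(\pi_0\cB_0;\zz^\pm)=\ff[\pi_0\cB_0].
$$
For $\cB=S^{0,b}$ with $b\ge p$, this map is nonzero. In fact $\cB_0$ consists of two points, so the first
arrow is bijective. The second maps onto the reduced subgroup $\zz/2$, because the reduced Borel homology
of $S^{0,b}$ vanishes in degree $p-1$.

Collapsing $T^I$ to $S^{0,|I|}$ now shows that $\varphi(z_I)\ne0$ in $\ff[\{\pm1\}^I]$. This element is killed by
every projection which forgets a coordinate, so it is the sum of all the points of $\{\pm1\}^I$. For
$\cB=\cE/H$, the components of $\cB_0$ are the spaces $\cE^s/H[2]$, one for each class $[s]$. Thus
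$\ff[\pi_0\cB_0]=\Omega$, and $\varphi(z_I)$ maps to $y_I$.

We have shown that $(\tr,\varphi)$ sends $z_I$ to $q_I$. By the bound on orders in Step~2, it is an isomorphism
of $h_p(\cE/H)$ onto $Q_p(G)=\bigoplus\lan q_I\ran$.

\emph{Step 4: compatibilities.} The statement about $\iota$ is the naturality of $\tr$ and $\varphi$. For
$|I|\ge3$ the connecting map $h_3^-\to h_2^+$ is onto on the summand $L^{\otimes I}$, since
$H_2(S^{0,|I|},\zz)=0$. So it sends $q_I\in Q_3(G)$ to $q_I\in Q_2(G)$, and hence equals $\kappa$.

Finally, the transfer to $G'$ is that of the equivariant covering $\pi\colon\cB'=\cE/H'\to\cB=\cE/H$. It
commutes with $\tr$. The set $\cB'_0$ is open and closed in $\pi\inv(\cB_0)$, and transfers commute with
boundary maps. So $\varphi$ carries the transfer of $\pi$ to the transfer in $H_0(-,\ff)$ of the covering
$\cB_0'\to\cB_0$. On components this covering is $\cE^s/H'[2]\to\cE^s/H[2]$, which gives \eqref{resdef}.
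\end{proof}

\begin{lemma}\label{compare}
For $\zz$-free $G$-modules $B$ there is a natural surjection $\wh H\inv(G,Y\otimes B)\to\cH_2(G,B)$. It is
bijective if $H_1(\lan s\ran,B)=0$ for all $s\in S$. For $B=\zz$ it factors through $U(Y)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the barycentric subdivision of the graph with vertices $g\in G$ and edges $\{g,gs\}$,
$s\in S$. By \eqref{rel}, $H_1(\Delta,\zz)=Y$. The graph $\Delta$ is connected, $G$ permutes its edges freely,
and every reflection fixes a vertex. So we can build $\cE$ from $\Delta$ by attaching first edges with
stabilizer of order $2$, to connect the fixed sets, and then cells of dimension at least $2$. Let $Z_1$ be
the module of $1$-cycles of $\cE$, and let $P'$ be spanned by the new edges. Then
$C_1(\cE)=C_1(\Delta)\oplus P'$, and $0\to Y\to Z_1\to P'\to0$ is exact.

By right exactness, $\cH_2(G,B)$ is the kernel of $(Z_1\otimes B)_G\to(C_1(\cE)\otimes B)_G$. Elements of this
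kernel have norm $0$, since $Z_1\otimes B$ embeds in $C_1(\cE)\otimes B$. As $C_1(\Delta)$ is free, we get
$$
\cH_2(G,B)=\ker\big(\wh H\inv(G,Z_1\otimes B)\to\wh H\inv(G,P'\otimes B)\big).
$$
Hence $H_1(G,P'\otimes B)\to\wh H\inv(G,Y\otimes B)\to\cH_2(G,B)\to0$ is exact. The first term is a sum of groups
$H_1(\lan s\ran,B)$.

Now take $B=\zz$, so that $\wh H\inv(G,Y)=Y_G$. Since $\cE$ is $\lan s\ran$-equivariantly contractible, $Z_1$ is a
direct summand of the permutation $\lan s\ran$-module $C_1(\cE)$. So every $y\in Y$ with $sy=-y$ lies in
$(1-s)Z_1$, and dies in $(Z_1)_G$.
\end{proof}

\section{Global residue fields}\label{global}

Let $F$ be a global field. For each place $v$ of $F$ choose a place $w_v$ of $M$ above it, and let
$H_v\subseteq H$ be its decomposition group over $K$. Call $v$ \emph{split} if it splits in $K$. If $v$ is not
split, let $G_v$ be the decomposition group of $w_v$ over $F$. If $v$ is split, let
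$G_v=\lan H_v,\theta\ran$. In both cases $G_v$ is generalized dihedral on $H_v$. Write $\iota_v$ and $\res_v$ for
the maps of \S\ref{graded} attached to $G_v\subseteq G$. The groups $Q_2(G_v)$ and $Q_3(G_v)$ vanish when $H_v$
is cyclic, so only finitely many places matter below.

\begin{theorem}\label{main}
Let $\sE$ be inertially split, with $F=\sR_0$ a global field, and let $[A]$ be an inertial class of $\sE$.
For split $v$, write the invariant of $A$ at the place of $K$ below $w_v$ as $n_v/|H_v|$, with $n_v\in\zz$.
Then $\SK(\sE,\tau)$ is isomorphic to the quotient of
$$
Q_3(G)\ \oplus\bigoplus_{v\ \mathrm{split}}Q_2(G_v)
$$
by the subgroup generated by the following elements:
\begin{enumerate}
\item[\textup{(a)}] $\iota_v(y)$, for $v$ not split and $y\in Q_3(G_v)$;
\item[\textup{(b)}] $\iota_v(y)+\kappa(y)$, with $\kappa(y)\in Q_2(G_v)$, for $v$ split and $y\in Q_3(G_v)$;
\item[\textup{(c)}] $\sum_{v\ \mathrm{split}}n_v\res_v(q)$, for $q\in Q_2(G)$.
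\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cD$ be the free abelian group on the set of all places of $M$, and let $X$ be the kernel of the map
$\cD\to\zz$ which adds the coefficients. We use Tate's theorem \cite{T} (see also \cite[\S6]{K}). It
provides a class $\alpha\in H^2(G,\operatorname{Hom}(X,M^*))$, compatible with the local fundamental classes,
such that cup product with $\alpha$ is an isomorphism
\begin{equation}\label{tate}
\wh H^i(G',B\otimes X)\ \cong\ \wh H^{i+2}(G',B\otimes M^*)
\end{equation}
for all $i$, all subgroups $G'$ and all $G$-lattices $B$. In particular $\sum a_ww\in X^H$ corresponds to
the class in $\Br(M/K)$ with invariant $a_w/|H_w|$ below $w$, where $H_w$ is the decomposition group.

\emph{Step 1: passage to $X$.} Since $[A]$ has trivial corestriction, its invariants are $0$ above the
nonsplit places and are opposite at the two places above a split place. As $|H_v|$ kills $Q_2(G_v)$, we may
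assume that almost all $n_v$ are $0$. Put
$$
\xi=\sum_{v\ \mathrm{split}}n_v\sum_{h\in H/H_v}h(w_v-\theta w_v)\ \in\ \wi X^G,
$$
where $\theta w_v$ denotes the conjugate place. The class $\xi\cup\alpha\in H^2(G,\wi{M^*})$ restricts to a Brauer
class with the same invariants as $A$. So $\xi\cup\alpha=c_A$, by \eqref{rescor}. View $\xi$ as a $G$-map
$\zz\to\wi X$. By Th.~\ref{insplit}, \eqref{tate} and associativity of cup products,
$$
\SK(\sE,\tau)\cong\coker\big(\xi_*\colon\wh H\inv(G,Y)\to\wh H\inv(G,Y\otimes\wi X)\big).
$$
By Chebotarev's theorem each reflection $s$ fixes a place of $M$. So $\cD\to\zz$ splits over $\lan s\ran$, and
$X$ is a permutation $\lan s\ran$-module. Therefore $H_1(\lan s\ran,\wi X)=0$. Lemma~\ref{compare} and
Prop.~\ref{bredon} now give
\begin{equation}\label{cokerxi}
\SK(\sE,\tau)\cong\coker\big(\xi_*\colon Q_2(G)\to\cH_2(G,\wi X)\big).
\end{equation}

\emph{Step 2: a presentation of $\cH_2(G,\wi X)$.} The sequence $0\to\wi X\to\wi\cD\to\wi\zz\to0$ splits over each
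$\lan s\ran$, so it has a long exact sequence. By Shapiro's lemma,
$$
\cH_i(G,\wi\cD)=\bigoplus_{v\ \mathrm{split}}H_i(H_v,\zz)\ \oplus\bigoplus_{v\ \mathrm{not\ split}}\cH_i(G_v,\wi\zz).
$$
For $i=2$ the second sum is $0$, by Prop.~\ref{bredon}. For split $v$, the $G_v$-map $\zz[G_v/H_v]\to\wi\cD$
with $1\mapsto w_v$ sends $1+\theta$ to $w_v-\theta w_v\in\wi X$. It thus maps the sequence \eqref{signseq} for
$G_v$ to the sequence above. We obtain a commutative diagram with exact rows
$$
\minCDarrowwidth16pt
\begin{CD}
H_3(H_v,\zz)@>>>Q_3(G_v)@>\kappa>>Q_2(G_v)@>>>H_2(H_v,\zz)@>>>0\\
@VVV@VV{\iota_v}V@VV{\nu_v}V@VVV\\
\cH_3(G,\wi\cD)@>>>Q_3(G)@>\delta>>\cH_2(G,\wi X)@>>>\cH_2(G,\wi\cD)@>>>0
\end{CD}
$$
in which the outer vertical maps are inclusions of summands. Hence
$$
\delta+\sum\nu_v\colon\ Q_3(G)\oplus\bigoplus_{v\ \mathrm{split}}Q_2(G_v)\lra\cH_2(G,\wi X)
$$
is onto. It kills the elements (a). It kills the elements (b) too, since $2\kappa=0$.

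Conversely, let $(y,(q_v))$ lie in its kernel. Each $q_v$ dies in $H_2(H_v,\zz)$, so it lies in the image of
$\kappa$. After subtracting elements (b), we may assume that all $q_v$ are $0$. Then $\delta(y)=0$, so
$y=\sum_v\iota_v(y_v)$, where for split $v$ the element $y_v$ comes from $H_3(H_v,\zz)$ and thus has
$\kappa(y_v)=0$. So the kernel is generated by (a) and (b).

\emph{Step 3: the map $\xi_*$.} The $v$-th term of $\xi$ is $n_v$ times the composite
$\zz\to\zz[G/G_v]\to\wi X$. The first map sends $1$ to the sum of the cosets, and induces the transfer $\res_v$.
The second sends the trivial coset to $w_v-\theta w_v$, and induces $\nu_v$. Hence
$\xi_*=\sum n_v\,\nu_v\circ\res_v$, and the theorem follows from \eqref{cokerxi}.
\end{proof}

\begin{corollary}\label{tame}
Suppose in addition that every $H_v$ has rank at most $2$, as is the case when $M/K$ is tamely ramified.
Then
$$
\SK(\sE,\tau)\ \cong\ Q_3(G)\ \oplus\
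\coker\Big((n_v\tr_{H_v})_v\colon\Lambda^2H\to\bigoplus_{v\ \mathrm{split}}\Lambda^2H_v\Big).
$$
If every $H_v$ is cyclic, then $\SK(\sE,\tau)\cong Q_3(G)$.
\end{corollary}

\begin{proof}
By \eqref{qI}, $Q_3(G_v)=0$ and $Q_2(G_v)=\Lambda^2H_v$. So only the relations (c) remain. Also $Q_2(G)$ maps
onto $\Lambda^2H$.
\end{proof}

\begin{corollary}\label{fails}
Let $H$ be a finite abelian group. Formula \eqref{W2} holds for all semiramified algebras with
$\Gal(M/K)\cong H$ if and only if $H$ has rank at most $2$.
\end{corollary}

\begin{proof}
The ``if'' part is \cite[Th.~7.3(ii)]{W}. Let $H$ have rank at least $3$. Every finite group is the Galois
group of an unramified extension of number fields \cite{F}; take such an extension $M/F$ with group $G$. All
the $H_v$ are cyclic, so $\SK(\sE(M),\tau)\cong Q_3(G)\ne0$.

On the other hand, local invariants identify $\Br(M/K;F)$ with
$\bigoplus_{v\ \mathrm{split}}|H_v|\inv\zz/\zz$, and similarly for subextensions of $M/K$. Extend a faithful
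character of $H_v$ to $H$. The corresponding cyclic extension $L/K$ has local degree $|H_v|$ below $w_v$, so
the $v$-th summand lies in $\Br(L/K;F)$. Hence $\Br(M/K;F)=\Dec(M/K;F)$, and the right side of \eqref{W2} is
trivial.
\end{proof}

\begin{remark}\label{rest}
Suppose that $F$ is global but $\partial>1$. By \eqref{nrd} and the proof of Th.~\ref{insplit}, the middle group
in Th.~\ref{general} contains $U(\wi{M^*})$, with cyclic quotient of order dividing $\partial$. The group
$U(\wi{M^*})$ is given by Th.~\ref{main} with all $n_v=0$. So $\SK(\sE,\tau)$ is an extension of a cyclic group
by a quotient of this known group. We have not determined the quotient or the extension.
\end{remark}

\section{Sharpness, and algebras with trivial nonunitary $\SK$}\label{examples}

The following device is familiar from Saltman's work on multiplicative invariant fields \cite{S}.

\begin{lemma}\label{mult}
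Let $G$ act faithfully on a field $M_1$, and let $B$ be a $\zz$-free $G$-module with $H^1(G',B)=0$ for all
subgroups $G'$. Let $M=M_1(B)$ be the quotient field of the group ring $M_1[B]$, with the diagonal action.
Then $M^*\cong M_1^*\oplus B\oplus P''$ for a permutation module $P''$.
\end{lemma}

\begin{proof}
The ring $M_1[B]$ is factorial, with unit group $M_1^*\oplus B$. The quotient of $M^*$ by this group is the
permutation module $P''$ on the nonzero principal prime ideals. The extension splits, since
$\operatorname{Ext}^1_G(P'',M_1^*\oplus B)$ is a product of groups $H^1(G',M_1^*\oplus B)=0$.
\end{proof}

\begin{theorem}\label{sharp}
For every finite abelian group $H$ there is a semiramified $\sE$ with $\Gal(\sE_0/\sT_0)\cong H$ for which the
map $g_\sE$ of Th.~\ref{general} is injective.
\end{theorem}

\begin{proof}
By Prop.~\ref{gamma}, $\gamma_u$ maps $Q_2(G)$ onto $U(Y)$. By Lemma~\ref{compare} and Prop.~\ref{bredon}, $U(Y)$
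maps onto $Q_2(G)$. So $\gamma_u$ is bijective. Take any $M_1$ with a faithful $G$-action, and let
$M=M_1(\wi Y)$. By Lemmas~\ref{Ylemma}(i) and~\ref{mult}, there is a split injection $f\colon Y\to\wi{M^*}$.
Choose $A$ with $c_A=f_*u$, and let $\sE=\sE(M,A)$. Then $g_\sE=\gamma_A=U(f)\circ\gamma_u$ is injective.
\end{proof}

When $\dim H/H^2\ge3$ we have $|Q_2(G)|>|\Lambda^2H|$. So the cocycle $g$ of \eqref{W1} need not be
bimultiplicative, unlike the commutator pairing which plays its part in the nonunitary theory.

\begin{example}\label{quat}
Take primes $p_0=5,p_1,\dots,p_r$, all congruent to $1$ modulo $4$ and each a square modulo the others. They
exist by Dirichlet's theorem and quadratic reciprocity. Let $F=\qq$, $K=\qq(\sqrt5)$ and
$M=K(\sqrt{p_1},\dots,\sqrt{p_r})$. All decomposition groups of $M/\qq$ are cyclic. The quotient division ring
of $\sE(M)$ is the product of quaternion algebras
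$$
D=(p_1,x_1)\otimes\dots\otimes(p_r,x_r)\qquad\text{over }\ \qq(\sqrt5)(x_1,\dots,x_r),
$$
and its involution fixes $\qq(x_1,\dots,x_r)$. By Cor.~\ref{tame},
$$
\SK(D,\tau)\cong Q_3(G)\cong(\zz/2)^{2^r-1-r(r+1)/2}.
$$

We claim that $\SK(D)=1$. By \eqref{DSR} and \eqref{tate}, $\SK(D)\cong H_2(H,X)$. The decomposition groups in
$H$ are exactly its cyclic subgroups $C$, so this is the cokernel of $\bigoplus_CH_3(C,\zz)\to H_3(H,\zz)$.
Dually, we must show that a class in $H^3(H,\qq/\zz)$ which vanishes on every $C$ is zero. By the K\"unneth
formula $H^3(H,\qq/\zz)$ is killed by $2$, so the class comes from a cubic form in
$H^*(H,\ff)=\ff[\chi_1,\dots,\chi_r]$. Since $H^3(C,\ff)\cong H^3(C,\qq/\zz)$, the form vanishes at every point of
$\ff^r$. It is therefore a sum of terms $\chi_i^2\chi_j+\chi_i\chi_j^2$. Such a term is the Bockstein of
$\chi_i\chi_j$, and dies in $H^3(H,\zz/4)$. This proves the claim.

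For instance, $D=(29,x)\otimes(109,y)\otimes(281,z)$ over $\qq(\sqrt5)(x,y,z)$ has $\SK(D)=1$ and
$\SK(D,\tau)\cong\zz/2$. The same conclusions hold over the iterated Laurent series fields.
\end{example}

\begin{theorem}\label{exp2}
If $\SK(D)=1$, then $\SK(D,\tau)$ is killed by $2$. Conversely, every nontrivial abelian group killed by $2$
is isomorphic to $\SK(D,\tau)$ for some division algebra $D$ of degree $8$ with $\SK(D)=1$.
\end{theorem}

\begin{proof}
Let $a\in\Sigma'_\tau(D)$. Then $\tau(a)\inv a$ has reduced norm $1$, so it lies in $[D^*,D^*]$. This group is
contained in $\Sigma_\tau(D)$ \cite[Prop.~17.26]{KMRT}. Hence $a^2=a\tau(a)\cdot\tau(a)\inv a\in\Sigma_\tau(D)$.

For the converse, let $M_1$ be the field $M$ of Ex.~\ref{quat} with $r=3$, and let $X$ be its module from
\eqref{tate}. Choose an exact sequence $0\to B\to P_1\to P_0\to X\to0$ with $P_0$ and $P_1$ free over $\zz[G]$. By
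dimension shifting and \eqref{tate},
$$
\wh H^i(G',B'\otimes B)\cong\wh H^i(G',B'\otimes M_1^*)
$$
for all subgroups $G'$ and all lattices $B'$. So $H^1(G',B)=0$ for all $G'$. By Ex.~\ref{quat} we also get
$\wh H\inv(H,B)=0$ and $H^1(G,\wi Y\otimes B)\cong\zz/2$.

For any cardinal $\lambda$, let $M=M_1(B^{(\lambda)})$, where $B^{(\lambda)}$ is a direct sum of $\lambda$ copies of
$B$. By Lemma~\ref{mult}, $M^*\cong M_1^*\oplus B^{(\lambda)}\oplus P''$. We have $\wh H\inv(H,P'')=0$, and
$H^1(G,\wi Y\otimes P'')=0$ by Lemma~\ref{Ylemma}(i). Therefore $\wh H\inv(H,M^*)=0$, and
$U(\wi{M^*})=H^1(G,\wi Y\otimes M^*)$ is an $\ff$-vector space of dimension $1+\lambda$. By \eqref{DSR}, the algebra
$D=q(\sE(M))$ has the required properties.
\end{proof}

\end{document}
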